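\documentclass{elsart}

\begin{document}
\begin{frontmatter}
\title{Universal tricritical threshold in random systems with a constrained nonfluctuating parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of a random $n$-vector system with a constrained hidden degree of freedom is determined. The transition in the runaway region is shown to be sharp and of first order, not smeared. Near four dimensions its threshold is found in closed form for arbitrary bare couplings. The tricritical fixed point is pre-empted by a critical end point for $n<2-7\epsilon/2$. In any dimension, to leading order in a small positive specific heat exponent, the tricritical coupling equals $b^2/2$ times the variance of the disorder, where $b$ is the normalized three-point amplitude of the energy in the pure system.
\end{abstract}
\end{frontmatter}

\section{Introduction}
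A hidden degree of freedom that couples to the local energy and obeys a global constraint can change the character of a phase transition. It may renormalize the critical exponents \cite{fisher}. For the opposite sign of the induced interaction it may drive the transition first order, as in a compressible magnet \cite{lp}. When the specific heat exponent $\alpha$ is negative, the first-order region can begin at a tricritical point with renormalized exponents \cite{imry,dohm}. The same mechanism operates in the Hubbard model \cite{lyra} and in matter coupled to a cavity mode \cite{hormann}.

Quenched impurities cut off a divergent specific heat, and Harris estimated the height of the remaining peak to be inversely proportional to their concentration \cite{harris}. The fixed points of the random constrained system were listed in Ref.~\cite{ls}. Skryabin and Shchanov \cite{ss} identified the renormalized random fixed point $RR_1$ as tricritical and drew from its position a criterion for a continuous transition. They conjectured that the transition is smeared when this criterion fails. Shapir and Galam \cite{sg} argued that a finite amount of disorder makes the transition of a compressible Ising magnet continuous, and noted that a trajectory may reach the stability boundary before it turns back. Two-loop fixed points in three dimensions were obtained in Refs.~\cite{bp,belim}. These fixed-point analyses leave open how much disorder is needed, and whether a stable state ever reaches the tricritical fixed point.

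The purpose of this paper is to answer both questions and to settle the nature of the transition in the runaway region. Let $\tilde\Delta$ be the variance of the local transition temperature and $\kappa$ the strength of the interaction induced by the constraint. For weak disorder and $\alpha>0$ in the pure system, the first-order region begins at a universal value of $\kappa/\tilde\Delta$. We calculate this value near $d=4$, and show that in any dimension it tends to $b^2/2$ as $\alpha\to0^+$, provided $0<b^2<4$. The results of Section 3 are exact. The others are expansions in $\epsilon=4-d$ or in $\alpha$, with the usual status of perturbative renormalization group results.

\section{Renormalization group equations}
We start from the model of Refs.~\cite{ls,ss}, in which a scalar parameter $y({\bf x})$ with stiffness $\beta$ is coupled to an $n$-component order parameter by a term $\mu y{\bf S}^2$. The zero mode of $y$ has its own coefficients $\mu_0$ and $\beta_0$. Integration over $y$ gives
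\begin{equation}
H=\int d^dx\Bigl[\frac12(\nabla{\bf S})^2+(r+\delta r({\bf x}))E+\tilde u({\bf S}^2)^2\Bigr]
-\frac{\kappa}{2V}\Bigl(\int d^dx\,E\Bigr)^2 ,
\label{H}
\end{equation}
where $E={\bf S}^2/2$ and $\overline{\delta r({\bf x})\delta r({\bf x}')}=\tilde\Delta\,\delta({\bf x}-{\bf x}')$. In the notation of Ref.~\cite{ss},
\[
\tilde u=\lambda_s-\lambda_c^{(1)},\qquad \kappa=8(\lambda_c^{(0)}-\lambda_c^{(1)}),
\]
where $\lambda_s$ is the original quartic coupling, $\lambda_c^{(1)}=\mu^2/2\beta$ and $\lambda_c^{(0)}=\mu_0^2/2\beta_0$.

Without the constraint $\kappa=0$, and (\ref{H}) is the ordinary random model, which we call rigid. In the constrained Hubbard model $\lambda_c^{(0)}=0$ and $\lambda_c^{(1)}<0$, so that $\kappa>0$. A compressible magnet also has $\kappa>0$ \cite{lp,sg}. We consider this sign throughout, in the range $\kappa<8\tilde u$ where (\ref{H}) is stable.

The running couplings at the length scale $e^l$ are denoted by $u$, $\Delta$ and $k$. At short distances they equal $4K\tilde ue^{\epsilon l}$, $K\tilde\Delta e^{\epsilon l}$ and $K\kappa e^{\epsilon l}$, where $K=1/8\pi^2+O(\epsilon)$. We also need $q=e^{\epsilon l}[t(l)/t]^2$, where $t$ is the distance from the critical point of the rigid system and $t(l)$ is the running squared mass. The coupling $k$ does not affect the other flows. The known two-loop functions of the replicated rigid model \cite{blz,gl} read, in minimal subtraction,
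\begin{eqnarray}
\frac{d\ln u}{dl}&=&\epsilon-(n+8)u+6\Delta+3(3n+14)u^2-(11n+58)u\Delta+\frac{41}{2}\Delta^2,\label{u}\\
\frac{d\ln\Delta}{dl}&=&\epsilon-2(n+2)u+4\Delta+(n+2)(5u^2-11u\Delta)+\frac{21}{2}\Delta^2,\label{D}\\
\frac{d\ln q}{dl}&=&\epsilon-2(n+2)u+2\Delta+5(n+2)(u^2-u\Delta)+\frac52\Delta^2 .\label{q}
\end{eqnarray}
At a fixed point the right-hand side of (\ref{q}) is $\alpha/\nu$. For $k$ the one-loop equation of Ref.~\cite{ss} is sufficient:
\begin{equation}
\frac{d\ln k}{dl}=\epsilon-2(n+2)u+2\Delta+\frac n2k .
\label{k}
\end{equation}

It is useful to work with the ratios $s=K\tilde\Delta q/\Delta$ and $p=\Delta/u$, whose initial values are $1$ and $p_0=\tilde\Delta/4\tilde u$. Subtracting the above equations from one another, we get
\begin{eqnarray}
\frac{ds}{dl}&=&-2\Delta s\,[1-3(n+2)u+4\Delta],\label{s}\\
\frac{dp}{dl}&=&\Delta\{4-n-2p+u[-4(n+8)+36p-10p^2]\}.\label{p}
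\end{eqnarray}
At one loop, $d(\Delta/k)/dl=2\Delta(\Delta/k-n/4)$. Hence, with $s$ as the independent variable, the equations for $p$ and $\Delta/k$ are linear. Their solution is
\begin{equation}
p=p_*+(p_0-p_*)s,\qquad
\frac{\Delta}{k}=\frac n4+\frac1s\Bigl(\frac{\tilde\Delta}{\kappa}-\frac n4\Bigr),\qquad p_*=\frac{4-n}{2}.
\label{sol}
\end{equation}
Since $ds/dl=-2ups$ and $u$ stays away from zero at large $l$, the variable $s$ decreases until $ps=0$. Its final value is
\begin{equation}
s_\infty=0\quad(n\le4),\qquad s_\infty=\frac{n-4}{n-4+2p_0}\quad(n>4).
\label{sinf}
\end{equation}

The Ising case is included, although its random fixed point has $u\sim\epsilon^{1/2}$ \cite{khm} and appears only at two loops. Indeed, for $n=1$ Eqs.~(\ref{u}) and (\ref{sol}) give $u=O(\epsilon(1+|\ln s|))$. Thus $s$ is exponentially small in $\epsilon^{-1/2}$ by the time $u$ is of order $\epsilon^{1/2}$.

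According to (\ref{sol}), $k$ diverges at a finite scale if and only if $\kappa>\kappa_*$, where
\begin{equation}
\kappa_*=\frac{4\tilde\Delta}{n(1-s_\infty)}=\frac{4\tilde\Delta+8(n-4)_+\tilde u}{n}
\label{sep}
\end{equation}
and $x_+=\max(x,0)$. This is the whole separatrix in the space of three couplings. For $1<n<4$ it is the plane $nk=4\Delta$, which contains $RR_1$. For the constrained Hubbard model the inequality $\kappa<\kappa_*$ becomes
\begin{equation}
\min(n,4)\,|\lambda_c^{(1)}|<\frac12\tilde\Delta+(n-4)_+\lambda_s .
\label{hub}
\end{equation}

The criteria of Ref.~\cite{ss} amount to the lines $|\lambda_c^{(1)}|/\lambda_s=(n-4)/4$ for $n>4$ and $|\lambda_c^{(1)}|/\lambda_s=(4-n)/(2n-4)$ for $n<4$. They follow from (\ref{hub}) in the special cases $\tilde\Delta=0$ and $p_0=p_*$, respectively. In general the boundary depends on the strength of the disorder. We shall see that for $n<2$ even (\ref{hub}) does not guarantee a continuous transition.

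\section{The order of the transition}
The order of the transition follows from the free energy rather than from the flow. The argument below is the classical one for pure systems \cite{lp,imry}. We give it in full because it applies to each realization of the disorder separately and needs no replicas.

Consider a lattice of $V$ sites with
\[
H=H_0+rX-\frac{\kappa X^2}{2V},\qquad X=\sum_xE_x ,
\]
where $H_0$ contains the disorder. Let $f_V(\tau)=-V^{-1}\ln{\rm Tr}\,e^{-H_0-\tau X}$ be the rigid free energy. We use two properties.
\begin{itemize}
\item[(i)] For almost every sample, $f_V(\tau)$ converges to a nonrandom limit $f(\tau)$. This is the standard self-averaging property of short-range models with independent disorder \cite{eg}.
\item[(ii)] $f_V(\tau)\ge-a\tau^2/2-A$, with $a\kappa<1$ and $A$ independent of $V$.
\end{itemize}
For bounded $E_x$, property (ii) holds for every $\kappa$. For the lattice version of (\ref{H}) with bounded $\delta r$ it holds for any $a>1/8\tilde u$, as one sees by dropping the positive gradient term.

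A Gaussian integration gives the identity
\begin{equation}
Z=\Bigl(\frac{V}{2\pi\kappa}\Bigr)^{1/2}\int d\tau\,
\exp\Bigl\{-V\Bigl[f_V(\tau)+\frac{(\tau-r)^2}{2\kappa}\Bigr]\Bigr\}.
\end{equation}
The functions $f_V$ are concave, so the convergence in (i) is uniform on bounded intervals. Property (ii) controls the tails of the integral. Laplace's method therefore gives, for almost every sample,
\begin{equation}
F(r)=\min_\tau\Bigl[f(\tau)+\frac{(\tau-r)^2}{2\kappa}\Bigr].
\label{F}
\end{equation}
The Gibbs state is a mixture of rigid states, with $\tau$ concentrated at the minima. At a unique minimum the energy is $F'(r)=(r-\tau)/\kappa$.

Let $C(\tau)=-f''(\tau)$ be the rigid specific heat. Let $C_{\max}$ be its supremum, defined as the smallest constant for which $f+C_{\max}\tau^2/2$ is convex. The minimization in (\ref{F}) is a tangent construction for $G=f+\tau^2/2\kappa$, and there are two cases, separated by
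\begin{equation}
\kappa_1=1/C_{\max}.
\label{k1}
\end{equation}

For $\kappa<\kappa_1$ the function $G$ is strictly convex. The minimum is unique and satisfies $1-\kappa C_{\max}\le dr/d\tau\le1$. The transition is then that of the rigid system.

For $\kappa>\kappa_1$ the function $G$ is not convex, and its convex hull contains a straight segment. The end points $\tau_1<\tau_2$ of this segment are both minima at one nonrandom value of $r$. There the energy jumps by $(\tau_2-\tau_1)/\kappa$. Thus the transition is sharp and of first order, for any dimension and any strength of the disorder. It is not smeared.

This holds even for $d=2$, contrary to an expectation expressed in Ref.~\cite{sg}. Take the square-lattice Ising model with $X$ the bond energy and with bounded random bonds. As the disorder tends to zero, $f$ tends pointwise to the pure free energy, whose second derivative is unbounded \cite{onsager}. A limit of convex functions is convex, so $C_{\max}\to\infty$. For every $\kappa>0$ the latent heat therefore survives weak disorder. The rounding theorem of Aizenman and Wehr \cite{aw} does not apply, because the last term of (\ref{H}) has infinite range.

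It remains to decide whether the jump hides the rigid critical point $\tau_c$. Suppose that $f'$ and $C$ are continuous, and put $C_c=C(\tau_c)$. The point $\tau_c$ is a minimum in (\ref{F}) for some $r$ precisely when $G$ lies above its tangent at $\tau_c$. By Taylor's formula this means $\kappa\le\kappa_2$, where
\begin{equation}
\frac1{\kappa_2}=\sup_t\int_0^1 2(1-x)\,C(\tau_c+xt)\,dx .
\label{k2}
\end{equation}
The line of continuous transitions ends at $\kappa_2$, and $\kappa_1\le\kappa_2\le1/C_c$.

If $C$ has a strict global maximum at $\tau_c$, these three values coincide. At this value $G$ is still strictly convex, so the segment that covers $\tau_c$ at larger $\kappa$ shrinks to a point as $\kappa\to\kappa_t=1/C_c$. This is a tricritical point. There $dr/d\tau\propto|\tau-\tau_c|^{-\alpha}$, which gives the renormalized exponents of Refs.~\cite{imry,dohm}. If instead $C>C_c$ immediately on one side of $\tau_c$, then (\ref{k2}) gives $\kappa_2<1/C_c$. The would-be tricritical point then lies strictly inside the first-order region.

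\section{The tricritical behavior}
By the preceding section we need the rigid specific heat on both sides of $\tau_c$, including its finite value at $\tau_c$. Put $t=\tau-\tau_c$ and $\phi(x)=\frac14x^2(\ln x-\frac32)$. The renormalized one-loop free energy at unit renormalization scale is
\begin{equation}
\frac{2f}{K}=\left\{
\begin{array}{ll}
n\phi(t), & t>0,\\[1mm]
-t^2/2u+\phi(x)-\frac12p\,x\phi'(x),\quad x=-2t,\quad & t<0 .
\end{array}\right.
\label{f1}
\end{equation}
For $t<0$ the transverse modes are massless and do not contribute at this order. The term $\phi(x)$ comes from the longitudinal mode. The last term is the energy $-\frac12\tilde\Delta M^2\int_{\bf q}({\bf q}^2+x)^{-1}$ gained by this mode in the random field $M\delta r$, with $M^2=x/8\tilde u$. Two differentiations give
\[
\frac{2C}{K}=-\frac n2\ln t\quad(t>0),\qquad
\frac{2C}{K}=\frac1u+p-2(1-p)\ln x\quad(t<0).
\]

We remove the logarithms by stopping the flow at $t(l)=e^{-2l}$ above $\tau_c$ and at $2|t(l)|=e^{-2l}$ below it. The scales already eliminated contribute $\frac12Knq\,dl$ to $C$. This additive term has no correction of first order in the couplings, since the two-loop vacuum graph is a product of two one-loop graphs. Using $K\tilde\Delta q=s\Delta$, we obtain for $c_\pm=\tilde\Delta C$
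\begin{equation}
c_\pm=\frac n2\int_{-\infty}^{l}s\Delta\,dl'+\frac12s\Delta\,\Phi_\pm,\qquad
\Phi_+=O(\epsilon),\quad \Phi_-=\frac1u+p+O(\epsilon).
\label{c}
\end{equation}
The lower limit refers to the continuum model. A finite cutoff changes neither the leading order nor the universal limit $p_0\to0$.

At leading order $s\Delta\,dl=-ds/2$, and (\ref{sol}) gives
\begin{equation}
c_+=\frac n4(1-s),\qquad c_-=\frac n4(1-s)+\frac12sp,\qquad \frac{dc_-}{ds}=p-1 .
\label{c0}
\end{equation}
The critical value is $c_c=n(1-s_\infty)/4$. Hence $1/C_c$ is exactly the separatrix (\ref{sep}), and every runaway trajectory has $\kappa>\kappa_1$ and corresponds to a first-order transition. Far below $\tau_c$ we have $s=1$, and $C$ takes the mean-field value $1/8\tilde u$. The function $c_+$ always increases toward $\tau_c$, so the phase diagram is decided by $c_-$.

Consider first $n>2$. If $p_0\le p_*$, then $p<1$ and $c_-$ increases toward $\tau_c$. If $p_0>p_*$, then $c_-$ is convex in $s$ and is largest at one of the ends, where it equals $p_0/2$ or $c_c$. Comparing these values, we find that the maximum is at $\tau_c$ for $p_0<\min(n/2,2)$. There is then a true tricritical point at $\kappa_t=\kappa_*$, and (\ref{hub}) is the criterion for a continuous transition. For larger $p_0$ we have $C\le1/8\tilde u$, and the transition is continuous in the whole stable range.

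Consider next $1\le n<2$, where $p_*>1$. For $p_0\ge1$ we again have $C\le1/8\tilde u$. For $p_0<1$ the trajectory crosses $p=1$ at $s_m=(2-n)/(4-n-2p_0)$, and
\begin{equation}
c_-=c_{\max}-(c_{\max}-c_c)\Bigl(1-\frac{s}{s_m}\Bigr)^2,\qquad
c_{\max}=\frac{2-np_0}{2(4-n-2p_0)} .
\label{cmax}
\end{equation}
The maximum now lies inside the ordered phase, and the first-order region begins at
\begin{equation}
\kappa_1=2\tilde\Delta\,\frac{4-n-2p_0}{2-np_0}<\kappa_* .
\label{k1n}
\end{equation}
For the weakly random Ising model this is $3\tilde\Delta$, whereas the separatrix is at $4\tilde\Delta$.

To find $\kappa_2$, let $t_m$ and $\Delta_m=O(\epsilon)$ be the values of $t$ and $\Delta$ at the maximum. Near it $s/s_m-1=\Delta_m\ln(t/t_m)$. The variance of $\ln x$ with the weight $2(1-x)$ is $5/4$. Inserting (\ref{cmax}) into (\ref{k2}), we therefore get
\begin{equation}
\frac{\tilde\Delta}{\kappa_1}-\frac{\tilde\Delta}{\kappa_2}=\frac54\Delta_m^2(c_{\max}-c_c)+O(\epsilon^3)>0 .
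\end{equation}
Thus a first-order line starts at an isolated critical point at $\kappa_1$ and separates two ordered phases. It meets the line of continuous transitions at a critical end point at $\kappa_2$. For $\kappa_2<\kappa<\kappa_*$ the magnetization appears discontinuously, although the couplings flow to the stable random fixed point. The fixed point $RR_1$ is never reached by an equilibrium state.

For weak disorder the two cases combine into
\begin{equation}
\lim_{\tilde\Delta\to0}\frac{\kappa_1}{\tilde\Delta}=\left\{
\begin{array}{ll}
4-n+O(\epsilon), & 1\le n\le2,\\
4/n+O(\epsilon), & 2\le n<4 .
\end{array}\right.
\label{univ}
\end{equation}
This ratio is universal. The crossover form of the specific heat is $\tilde\Delta C=Y_\pm(\tilde\Delta|t|^{-\alpha})$, with $\alpha$ the pure exponent, and it contains no metric factor in front of $Y_\pm$. A change in the normalization of $E$ rescales $\tilde\Delta$, $\kappa$ and $1/C$ by the same factor.

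We now go to the next order, for $n<4$. Let $\langle\ldots\rangle$ denote the average along the trajectory with the weight $q\,dl$. Integrating (\ref{s}) from $s=1$ to $s=0$ and using (\ref{c}), we have
\begin{equation}
c_c=\frac{n/4}{1-3(n+2)\langle u\rangle+4\langle\Delta\rangle}+O(\epsilon^2).
\end{equation}
The averages are needed only at one loop, and can be found without solving for $u(l)$. At this order $d(qp)/dl=q(\epsilon p-3n\Delta)$. Both $q$ and $qp$ vanish at the two ends of the trajectory. Integration of their derivatives gives
\begin{equation}
2(n+2)\langle u\rangle=\epsilon+2\langle\Delta\rangle,\qquad
3n\langle\Delta\rangle=\epsilon\langle p\rangle .
\end{equation}
The weight $q\,dl$ is uniform in $s$, so $\langle p\rangle=(p_*+p_0)/2$. It follows that
\begin{equation}
\tilde\Delta C_c=\frac n4+\frac{19n-4-2p_0}{48}\,\epsilon+O(\epsilon^2).
\label{cc}
\end{equation}
Wherever the tricritical point exists, $\kappa_t=1/C_c$ is thus known to two loops.

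Its existence is decided by the slope of $c_-$. From (\ref{u})--(\ref{q}) and (\ref{c}) we have $dc_+/dl=\frac12s\Delta n$ and $dc_-/dl=\frac12s\Delta h$, where
\begin{equation}
h=4-4p+\epsilon p+u\,[-4(n+8)+3(n+16)p-18p^2]+O(\epsilon^2).
\label{h}
\end{equation}
Write $C=C_c-A_\pm|t|^{-\alpha}$ at the random fixed point. Then $A_-/A_+=2^{-\alpha}h/n$, where the factor $2^{-\alpha}$ comes from the two matching conditions. For $1<n<4$ we insert $u=\epsilon/4(n-1)$ and the zero of (\ref{p}), and obtain
\begin{equation}
\frac{A_-}{A_+}=\frac{2^{-\alpha}}{n}\Bigl[2n-4+\frac{28n-16-3n^2}{4(n-1)}\,\epsilon+O(\epsilon^2)\Bigr].
\label{ratio}
\end{equation}
As a check, this ratio equals unity at $n=4-4\epsilon$, where $\alpha=0$. The amplitude $A_-$ changes sign at
\begin{equation}
n_c=2-\frac72\epsilon+O(\epsilon^2).
\label{nc}
\end{equation}
For $n<n_c$ the tricritical point is pre-empted. The marginal case $n=2$ lies on the other side. For $n=2$ and $p_0<1$ we have $h=4(1-p_0)s+O(\epsilon)$, and the correction tends to $7\epsilon$ as $s\to0$. So $h$ is positive along the whole trajectory, and the $XY$ model has a tricritical point.

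For $n=1$ the leading term of (\ref{h}) at $p=3/2$ gives $A_+/A_-=-1/2$. This is the known negative ratio of the expansion about $d=4$ \cite{newlove,shpot}, whereas in three dimensions $A_+/A_-=1.6(3)$ \cite{cdpv}. Equation (\ref{nc}) offers an explanation, since its Pad\'e form $2/(1+7\epsilon/4)$ falls below $n=1$ before $\epsilon=1$. This is only an extrapolation, so we treat the physical dimensions by another method.

\section{The tricritical behavior in arbitrary dimension}
Normalize the energy at the pure rigid critical point so that $\langle E({\bf x})E(0)\rangle=|{\bf x}|^{-2x_E}$, and let $b$ be the coefficient of $E$ in the operator product $E\times E$. Suppose that the disorder and the exponent $\delta=d-2x_E=\alpha/\nu$ are both small compared with the leading correction-to-scaling exponent. Conformal perturbation theory then applies \cite{ludwig,cardy,ksd}. We assume $b^2<4$, in which case the flow stays at weak coupling.

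With $m$ replicas, the disorder adds to the Boltzmann exponent the term $\tilde\Delta\int O$, where $O=\sum_{i<j}E_iE_j$. Let ${\cal E}=\sum_iE_i$. The products that we need are
\[
O\times O\supset[2(m-2)+b^2]\,O,\qquad O\times{\cal E}\supset(m-1){\cal E},\qquad {\cal E}\times{\cal E}\supset m .
\]
Let $S_d$ be the area of the unit sphere, and let $g$ be the running disorder with initial value $g_0=S_d\tilde\Delta/2$ at the cutoff $l=0$. For $m\to0$ the standard one-loop equations \cite{cardy,ksd} are
\begin{equation}
\frac{dg}{dl}=\delta g-(4-b^2)g^2,\qquad
\frac{dq}{dl}=(\delta-4g)q,\qquad
\frac{dC}{dl}=S_d\,q ,
\label{cpt}
\end{equation}
with $q(0)=1$. As before, we put $s=g_0q/g$. Then $ds/dl=-b^2gs=-b^2g_0q$, so the derivative of $C$ is proportional to that of $s$. For $b\ne0$ we find
\begin{equation}
\tilde\Delta C=\frac{2}{b^2}(1-s),\qquad
s=\Bigl[1+(4-b^2)g_0\,\frac{e^{\delta l}-1}{\delta}\Bigr]^{-b^2/(4-b^2)} .
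\label{cptsol}
\end{equation}

We have omitted a background of order unity and the contribution $q\Phi_\pm(g)$ of the scales beyond the correlation length, where now $\Phi_\pm=O(1)$. These terms change $C_c$ and $dC/dl$ only by relative amounts of order $\delta$ and $g$. Consequently $C$ increases toward $\tau_c$ on both sides, and by Section 3 there is a true tricritical point. For $\delta\ge0$ we have $s\to0$, and
\begin{equation}
\kappa_t=\frac{b^2}{2}\,\tilde\Delta\,[1+O(\delta,g_0)] .
\label{main}
\end{equation}
For $\delta<0$ the pure system has its own threshold $\kappa_0=|\delta|/S_d$, and to the same accuracy
\begin{equation}
\kappa_t=\frac{b^2\tilde\Delta/2}{1-\bigl[1+(4-b^2)\tilde\Delta/2\kappa_0\bigr]^{-b^2/(4-b^2)}} .
\label{main2}
\end{equation}

Equation (\ref{main}) can be tested against the independent calculation of Section 4. Near four dimensions $\delta=(4-n)\epsilon/(n+8)$, and the known expansion of the three-point amplitude is $b^2=(8/n)[1-3(n+2)\epsilon/(n+8)]$ \cite{henriksson}. At $p_0=0$, Eq.~(\ref{cc}) can then be rewritten as
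\begin{equation}
\tilde\Delta C_c=\frac{2}{b^2}\Bigl[1+\frac{17n-8}{12n}\,\delta+O(\epsilon^2)\Bigr].
\end{equation}
The two methods agree at $\delta=0$, including the two-loop term.

For the three-dimensional Ising model, $x_E=1.4126$ and $b=1.5324$ \cite{kos}. Equation (\ref{main}) gives $\kappa_t\approx1.2\,\tilde\Delta$. Since $\delta=0.175$, this is a leading-order estimate, and we have no bound on its error.

For the three-dimensional $XY$ model, $x_E=1.5114$ and $b=0.8309$ \cite{chester}. Here $\delta=-0.023$ is a good small parameter, and
\begin{equation}
\kappa_t\approx\frac{0.345\,\tilde\Delta}{1-(1+1.655\,\tilde\Delta/\kappa_0)^{-0.209}} .
\end{equation}

For the two-dimensional Ising model, $\delta=b=0$. Equations (\ref{cpt}) then give the known double logarithm $\tilde\Delta C=\frac12\ln(1+4\pi\tilde\Delta l)$ \cite{dd}, so that $\kappa_t=0$, in agreement with (\ref{main}). Weak disorder never restores the continuous transition. For $\kappa\ll\tilde\Delta$, however, the instability appears only at a length $\xi$ with $\ln\ln\xi\approx2\tilde\Delta/\kappa$.

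In summary, the constrained random system has a sharp first-order transition whenever $\kappa$ exceeds the inverse maximum of the rigid specific heat. Near four dimensions this threshold is given for arbitrary bare couplings by (\ref{sep}) and (\ref{k1n}), and the two-loop tricritical value by (\ref{cc}). The renormalized random fixed point describes an actual tricritical point only for $n>n_c$, and below $n_c$ a critical end point takes its place. When the pure specific heat exponent is small, the threshold is fixed in any dimension by the three-point amplitude of the energy, through (\ref{main}) and (\ref{main2}).

\end{document}
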